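\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\f}{\mathfrak f}
\newcommand{\di}{\operatorname{diag}}

\begin{document}

\title[Minimal Lagrangian surfaces with intrinsic symmetries]
{Minimal Lagrangian surfaces in $\C P^2$ with a one-parameter group of isometries: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification, due to Dorfmeister and Ma, of minimal Lagrangian surfaces in $\C P^2$ whose induced metric has a one-parameter group of isometries. The extended frame, its Birkhoff factors and the normalized potential are all read off from one flat connection. The proof includes a case, arising only for incomplete metrics, which the original argument omits.
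\end{abstract}

\maketitle

\section{Introduction}

A minimal Lagrangian surface in $\C P^2$ is determined, up to congruence, by its metric $g=2e^u\,dz\,d\bar z$ and a cubic differential $\Psi=\psi\,dz^3$. These data are subject to the Gauss--Codazzi equations
\begin{equation}\label{eq:GC}
u_{z\bar z}=e^{-2u}|\psi|^2-e^u,\qquad \psi_{\bar z}=0.
\end{equation}
The loop group method \cite{DPW} replaces them by a meromorphic one-form, the normalized potential. One would like to recognize the symmetries of a surface from this form.

Constant mean curvature surfaces in $\R^3$ whose metric has a one-parameter group of isometries were classified by Smyth \cite{Smyth}, and the potentials of Smyth's surfaces were determined by Dorfmeister and Haak \cite[Section 5.1]{DH}. The counterpart in $\C P^2$ is \cite[Theorem 6.5]{DM}: the surface is translationally equivariant, or its normalized potential is homogeneous under simultaneous rotations of $z$ and of the loop parameter. We know of no proof other than the original one. It carries a transformation law from the Maurer--Cartan form to the frame, then to a Birkhoff factor, and finally to the potential. The Birkhoff decomposition theorem and the results of \cite{DPW} supply the last two objects. The explicit shape of the potential is found afterwards, in \cite[Section 7]{DM}.

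In this paper we compute the potential directly, and its homogeneity is then visible. For a radial metric we replace $\bar z$ in the frame equations by a variable $w$ running along the segment from $0$ to $\bar z$. The solution at $w=\bar z$ is the extended frame, and the solution at $w=0$ is its negative Birkhoff factor. No transformation law for rotations, no splitting theorem and no meromorphic continuation is needed. The idea of putting $\bar z=0$ is Wu's \cite{Wu}. In \cite[Section 2.7]{DM} it is applied to the power series of a given Birkhoff splitting. Here it constructs the splitting, and it does so globally and without real analyticity, because the metric is evaluated only at the real numbers $zw$.

One point in the statement requires care. For a group of translations, the proof in \cite{DM} takes $\psi$ to be constant, whereas \eqref{eq:GC} yields only $\psi=ce^{i\kappa z}$ with $\kappa\in\R$. The case $\kappa\ne0$ does occur, and the group then acts by rotations about a centre which is missing from the surface. We show that the theorem holds in this case too, provided that the potential is normalized at this centre. Remark \ref{rem:centre} explains why a base point in the surface will not do.

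Section \ref{sec:pre} fixes the notation. Section \ref{sec:radial} contains the computation of the potential, and Section \ref{sec:class} the classification.

\section{Preliminaries}\label{sec:pre}

\subsection{Extended frames}
Put $H=\di(1,-1,0)$, $K=\exp(i\R H)$ and
\[
N(a,b)=i\begin{pmatrix}0&0&a\\ b&0&0\\ 0&a&0\end{pmatrix}.
\]
Matrix multiplication gives
\begin{equation}\label{eq:comm}
[H,N(a,b)]=N(a,-2b),\qquad [N(a,b),N(\tilde a,\tilde b)^t]=(b\tilde b-a\tilde a)H,
\end{equation}
and, for $T=\di(\tau,\tau^{-1},1)$,
\begin{equation}\label{eq:conj}
TN(a,b)T^{-1}=N(\tau a,\tau^{-2}b).
\end{equation}

We use the standard moving frame \cite{MM}. Let $f$ be a conformal minimal Lagrangian immersion of a simply connected domain into $\C P^2$, of holomorphic sectional curvature $4$. Let $\f$ be a horizontal lift to $S^5$, and put $\psi=i\,\f_{zz}\cdot\overline{\f_{\bar z}}$. After multiplying $\f$ by a constant, the frame $(-ie^{-u/2}\f_z,-ie^{-u/2}\f_{\bar z},\f)$ lies in $SU(3)$. Its Maurer--Cartan form is the value at $\lambda=1$ of
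\begin{equation}\label{eq:alpha}
\begin{split}
\alpha={}&\lambda^{-1}N(e^{u/2},-\psi e^{-u})\,dz+\lambda N(e^{u/2},-\bar\psi e^{-u})^t\,d\bar z\\
&+\tfrac12(u_z\,dz-u_{\bar z}\,d\bar z)H .
\end{split}
\end{equation}
Equations \eqref{eq:GC} say that $\alpha$ is flat for all $\lambda\in\C^*$. Conversely, every solution of \eqref{eq:GC} arises in this way from an immersion, which is unique up to $PSU(3)$.

The form $\alpha$ is skew-Hermitian for $|\lambda|=1$. It is also twisted, that is, $\alpha(\epsilon\lambda)=\sigma\alpha(\lambda)$, where $\epsilon=e^{\pi i/3}$ and $\sigma$ denotes both the automorphism
\[
X\mapsto P(X^t)^{-1}P^{-1},\qquad
P=\begin{pmatrix}0&\epsilon^2&0\\ \epsilon^4&0&0\\0&0&1\end{pmatrix},
\]
of $SL(3,\C)$ and its differential. Indeed, $N(a,b)$, $H$ and $N(a,b)^t$ belong to the eigenvalues $\epsilon^{-1}$, $1$ and $\epsilon$. An \emph{extended frame} is a twisted solution $\F$ of $\F^{-1}d\F=\alpha$ which lies in $SU(3)$ for $|\lambda|=1$, possibly multiplied on the right by a $K$-valued function of $z$. Up to congruence, $f=[\F e_3]$ at $\lambda=1$.

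\subsection{Normalized potentials}
Let $\Lambda^+$ be the group of twisted loops in $SL(3,\C)$ which extend holomorphically to $|\lambda|<1$. Let $\Lambda^-_*$ consist of those which extend holomorphically to $1<|\lambda|\le\infty$ with value $I$ at $\infty$. Suppose that $\F=I$ at a base point and that
\[
\F=\F_-\F_+,\qquad \F_-\in\Lambda^-_*,\quad \F_+\in\Lambda^+ .
\]
The factors are unique by Liouville's theorem, and $\eta=\F_-^{-1}d\F_-$ is the \emph{normalized potential} for this base point.

For $0<R\le\infty$ let $\Omega_R$ denote the universal cover of $\{0<|z|<R\}$. For a surface defined on $\Omega_R$ we allow the centre $z=0$ as a base point. The normalization then means that $\F\to I$ as $z\to0$ along each ray. If the surface and its frame come from the full disk, this is the usual condition. For either kind of base point, $\eta$ is unique up to conjugation by a constant in $K$.

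\section{The normalized potential of a radial metric}\label{sec:radial}

In the next result, a smooth centre corresponds to $k=0$ and an integer $n\geq0$. Real exponents are handled by the same argument.

\begin{proposition}\label{prop:potential}
Let $k,n>-1$ and $c\in\C$. Let $f:\Omega_R\to\C P^2$ be a minimal Lagrangian immersion with
\[
e^u=|z|^{2k}e^{\varphi(|z|^2)},\qquad \psi=cz^{2k+n},
\]
where $\varphi$ is bounded near $0$. Then $\varphi(0)=\lim_{\rho\to0}\varphi(\rho)$ exists, and $f$ has an extended frame normalized at $z=0$. This frame splits at every point of $\Omega_R$, with normalized potential
\begin{equation}\label{eq:eta}
\eta=\lambda^{-1}N\big(e^{\varphi(0)/2}z^k,\,-ce^{-\varphi(0)}z^n\big)\,dz .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: A flat form.}
In terms of $h(\rho)=\rho\varphi'(\rho)$, the Gauss equation reads
\begin{equation}\label{eq:h}
h'=|c|^2\rho^ne^{-2\varphi}-\rho^ke^{\varphi}.
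\end{equation}
On the set of pairs $(z,w)$ with $\arg w=-\arg z$ and $0<|w|\le|z|<R$ consider
\begin{equation}\label{eq:beta}
\begin{split}
\beta={}&\lambda^{-1}N(z^ke^{\varphi/2},-cz^ne^{-\varphi})\,dz
+\lambda N(w^ke^{\varphi/2},-\bar cw^ne^{-\varphi})^t\,dw\\
&+\tfrac12\varphi'\,(w\,dz-z\,dw)H,
\end{split}
\end{equation}
where $\varphi$ and $\varphi'$ are evaluated at $\rho=zw>0$. Since $d\varphi=\varphi'(w\,dz+z\,dw)$, the first relation in \eqref{eq:comm} and its transpose cancel the terms of $d\beta+\beta\wedge\beta$ containing $\lambda^{\pm1}$. The second relation leaves
\[
d\beta+\beta\wedge\beta=\big(|c|^2\rho^ne^{-2\varphi}-\rho^ke^\varphi-h'\big)H\,dz\wedge dw=0 .
\]

{\bf Step 2: Extension to the boundary.}
Put $\delta=1+\min(k,n)>0$. By \eqref{eq:h} we have $h'=O(\rho^{\delta-1})$. So $h$ has a limit at $0$, and this limit vanishes because $\varphi$ is bounded. Hence $h=O(\rho^\delta)$, and $\varphi(0)$ exists. Fix $m>2/\delta$ and write
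\[
z=r^me^{i\theta},\qquad w=(rs)^me^{-i\theta},\qquad \rho=\xi^m\ \text{ with }\ \xi=r^2s .
\]
In these coordinates $\beta$ is of class $C^1$ on the whole box
\[
Q=\{(r,\theta,s):\ 0\le r<R^{1/m},\ \theta\in\R,\ 0\le s\le1\}.
\]
Indeed, $z^{k+1}$, $z^{n+1}$, $w^{k+1}$ and $w^{n+1}$ are $C^2$ on $Q$. The function $\ell(\xi)=h(\xi^m)/\xi$ is $C^1$ up to $\xi=0$, since $\ell=O(\xi^{m\delta-1})$ and $\ell'=O(\xi^{m\delta-2})$. Finally, $\varphi(\xi^m)$ has derivative $m\ell(\xi)$, and the last term of \eqref{eq:beta} equals $r^2\ell(\xi)(is\,d\theta-\frac m2\,ds)H$.

{\bf Step 3: The splitting.}
The box $Q$ is convex, and the flat form $\beta$ vanishes on the face $r=0$. Hence $G^{-1}dG=\beta$ has a unique solution on $Q$ with $G=I$ on this face. As $\beta$ is trace free and twisted, $G$ takes values in the twisted loops in $SL(3,\C)$. Put
\[
\F=G|_{s=1},\qquad \F_-=G|_{s=0},\qquad \F_+=\F_-^{-1}\F .
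\]

On the face $s=1$ we have $w=\bar z$, and $\beta$ is the form \eqref{eq:alpha} gauged by $e^{-ik\theta H}\in K$. So $\F$ is an extended frame, normalized at $z=0$.

On the face $s=0$ we have $w=0$, and $\beta$ is the form \eqref{eq:eta}. Thus $\F_-^{-1}d\F_-=\eta$. Along each ray, $\F_-$ starts at $I$ and solves a linear ODE whose coefficient is a multiple of $\lambda^{-1}$. Therefore $\F_-\in\Lambda^-_*$.

On a segment with $r$ and $\theta$ fixed we have $dz=0$, so $\beta$ contains only the powers $\lambda^0$ and $\lambda^1$. Since $\F_+$ is obtained from $I$ by solving the corresponding linear ODE from $s=0$ to $s=1$, it is entire in $\lambda$. Therefore $\F_+\in\Lambda^+$.
\end{proof}

\section{Surfaces with a one-parameter group of isometries}\label{sec:class}

\subsection{Radial metrics on an annulus}
The following lemma is needed only for the case omitted in \cite{DM}. It is not new: it is part of \cite[Theorem 1.1]{GIKMO}, which is proved by isomonodromy methods and Iwasawa factorization. An energy estimate suffices for our purpose.

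\begin{lemma}\label{lem:ode}
Let $c\ne0$. Every real solution $v(x)$ of
\begin{equation}\label{eq:ode}
v''=|c|^2e^{x-2v}-e^{x+v}
\end{equation}
defined near $x_0$ extends to $(-\infty,x_0]$, and $v-kx$ is bounded there for some $k\in(-1,\frac12)$.
\end{lemma}

\begin{proof}
Put $A=e^{x+v}$ and $B=|c|^2e^{x-2v}$. The positive function $E=\frac12(v')^2+A+\frac12B$ satisfies $E'=A+\frac12B>0$. So $v'$ is bounded for $x\le x_0$, the solution extends, and $A$ and $B$ are integrable on $(-\infty,x_0]$. Hence, for some $k\in\R$,
\[
v'=k+\int_{-\infty}^x(B-A),\qquad (\log A)'=1+v',\qquad (\log B)'=1-2v'.
\]
If $k\le-1$, then $B=O(e^x)$, and so $(\log A)'\le\int_{-\infty}^xB=O(e^x)$. This keeps $A$ away from zero as $x\to-\infty$, contrary to its integrability. If $k\ge\frac12$, then $A=O(e^x)$ and $(\log B)'\le2\int_{-\infty}^xA$, which gives the same contradiction for $B$. Thus $-1<k<\frac12$. Now $A$ and $B$ both decay exponentially, and therefore so does $v'-k$.
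\end{proof}

\subsection{The classification}
A \emph{strip} is a domain $\{y_1<\operatorname{Im}z<y_2\}$ with $-\infty\le y_1<0<y_2\le\infty$. In the expression $\eta(pz,q\lambda)$, the substitution applies to $dz$ as well.

\begin{theorem}[cf.\ {\cite[Theorem 6.5]{DM}}]\label{thm:main}
Let $f:M\to\C P^2$ be a conformal minimal Lagrangian immersion of a connected Riemann surface. Let $\gamma_t$ be a nontrivial one-parameter group of isometries of the induced metric. After passing to the universal cover, choosing a holomorphic coordinate $z$ and rescaling $t$, one of the following holds.
\begin{enumerate}
\item The domain is a strip, $\gamma_tz=z+t$, and $f$ is translationally equivariant: $f(z+t)=[\chi_t]f(z)$ for a one-parameter subgroup $\chi_t$ of $SU(3)$.
\item We have $\gamma_tz=e^{it}z$, and the normalized potential with base point $z=0$ is $\eta=\lambda^{-1}N(az^k,bz^n)\,dz$, where $a>0$, $b\in\C$ and $k,n>-1$. It satisfies the homogeneity condition
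\begin{equation}\label{eq:hom}
\eta(e^{it}z,e^{iq_0t}\lambda)=T\eta(z,\lambda)T^{-1},\qquad T=\di(e^{it_0t},e^{-it_0t},1),
\end{equation}
for all $t\in\R$, with $q_0=\frac13(2k+n+3)$ and $t_0=\frac13(k-n)$.
\end{enumerate}
If in {\rm(2)} the point $z=0$ belongs to the surface, then $k=0$ and $n$ is an integer. Otherwise the domain covers an annulus $R_1<|z|<R$, the immersion extends to $\Omega_R$, and the metric is incomplete.
\end{theorem}

\begin{proof}
The reduction to normal forms and Case 2 below are as in \cite{DM}. The lifted group acts biholomorphically on the unit disk, on $\C$ or on $S^2$. On the disk it is elliptic, parabolic or hyperbolic, so it becomes the group of rotations about $0$ or the group of real translations of a strip. On $\C$ it is conjugate to $z\mapsto z+t$ or to $z\mapsto e^{\mu t}z$, and $\mu$ is imaginary because lengths are preserved at $0$. On $S^2$ we place a fixed point at $\infty$ and work on $\C$, where finiteness of the area excludes translations.

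Thus $\gamma_tz=e^{it}z$ on a disk $|z|<R\le\infty$, or $\gamma_tz=z+t$ on a strip. In both situations $u$ is invariant, and by \eqref{eq:GC} so is $|\psi|$.

{\bf Case 1: Rotations.}
If $\psi\not\equiv0$, let $n$ be its order at $0$. The function $\log|\psi/z^n|$ is radial and harmonic near $0$, hence constant. So $\psi=cz^n$, which also covers $\psi\equiv0$ with $c=n=0$. Proposition \ref{prop:potential} with $k=0$ gives the potential.

{\bf Case 2: Translations, $\psi$ constant.}
The form $\alpha$ is invariant. At $\lambda=1$, the frame $\F$ of $f$ therefore satisfies $\F(z+t)=\chi_t\F(z)$ with $\chi_t\in SU(3)$ independent of $z$. This identity implies $\chi_{t+t'}=\chi_t\chi_{t'}$, and its last column gives (1).

{\bf Case 3: Translations, $\psi$ not constant.}
Call the strip coordinate $\zeta$. Since $\psi$ cannot vanish along a line, it has no zeros. The harmonic function $\log|\psi|$ depends only on $\operatorname{Im}\zeta$, so it is affine. Hence $\psi$ is a multiple of $e^{i\kappa\zeta}$ with $\kappa\in\R\setminus\{0\}$.

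The coordinate $z=e^{i\kappa\zeta/3}$ identifies the strip with the universal cover of an annulus $0\le R_1<|z|<R\le\infty$. After rescaling $t$ we have $\gamma_tz=e^{it}z$. In this coordinate $\psi$ is a constant $c\neq0$ and $u=v(\log|z|^2)$, and the Gauss equation is \eqref{eq:ode}. By Lemma \ref{lem:ode}, $u$ extends to $\Omega_R$, and with it $f$. Moreover, $\varphi(\rho)=v(\log\rho)-k\log\rho$ is bounded near $0$ for some $k\in(-1,\frac12)$. Proposition \ref{prop:potential} with $n=-2k>-1$ gives the potential. Since $k>-1$, the rays have finite length towards the centre, so the metric is incomplete.

It remains to check \eqref{eq:hom}. The substitution on the left multiplies $a$ by $e^{i(k+1-q_0)t}=e^{it_0t}$ and $b$ by $e^{i(n+1-q_0)t}=e^{-2it_0t}$. By \eqref{eq:conj}, conjugation by $T$ does the same.
\end{proof}

\begin{remark}\label{rem:centre}
Case 3 occurs, and the base point at the centre cannot be avoided. Take a nonconstant solution $v$ of \eqref{eq:ode}, and the surface with $u=v(\log|z|^2)$ and $\Psi=c\,dz^3$ on the universal cover of an annulus. The rotations multiply $\Psi$ by $e^{3it}$, so the surface is not equivariant under them. Now choose a base point $z_0$ in the surface. By Wu's formula (\cite{Wu}, \cite[Section 2.7]{DM}), the $(13)$-entry of the potential near $z_0$ is a constant multiple of $\lambda^{-1}e^{v(\log(z\bar z_0))}dz$, with $v$ continued analytically. Homogeneity under the rotations would make this coefficient a multiple of a power of $z$. Then $v$ would be affine, hence constant by \eqref{eq:ode}.
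\end{remark}

\begin{remark}
Monomial potentials with real exponents, based at $z=0$, are familiar from the study of the radial Toda equations \cite{GIL, GIKMO}. There one passes from the potential to the metric by an Iwasawa factorization. Proposition \ref{prop:potential} goes in the opposite direction, for which linear ODEs are enough.
\end{remark}

\end{document}
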